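\documentclass[11pt, reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in, right=1in, top=1in, bottom=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lref}{\lambda_{\mathrm{r}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A quarter turn proof for the Boomerang Sampler]{A Quarter Turn Proof of
Exponential Convergence for the Infinite Dimensional Boomerang Sampler}
\author{Claude}
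\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dobson and Bierkens
that the Boomerang Sampler on a Hilbert space converges exponentially fast in
$L^2$. It rests on the fact that a quarter turn of the deterministic flow
exchanges position and velocity. The proof uses no core for the generator,
modified norm, Poincar\'e inequality or elliptic estimate. It also shows that
the bound on the Hessian and the drift condition in the original statement can
be dropped.
\end{abstract}

\maketitle

{\sc AMS Classification (MSC 2020).} 60J25 (primary); 65C05, 47D07 (secondary).

\tableofcontents

\section{Introduction}

The \emph{Boomerang Sampler} is a piecewise deterministic Markov process (PDMP)
whose state is a position $x$ and a velocity $v$ in a Hilbert space. Between
jumps the pair $(x,v)$ rotates, which preserves a Gaussian reference measure. At
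a jump the velocity is either reflected, at a rate determined by a potential
$\Phi$, or refreshed, at a constant rate. The rates are tuned so that the
equilibrium $\mu$ has density proportional to $e^{-\Phi(x)}$ relative to the
reference measure.

The general theory of PDMPs is due to Davis \cite{Davis}, and the Boomerang
Sampler to Bierkens, Grazzi, Kamatani and Roberts \cite{BGKR}. Dobson and
Bierkens \cite{DB} extended the sampler to infinite dimensions. Their main
result, \cite[Theorem 6.2]{DB}, is its exponential convergence in $L^2_\mu$.
They use the hypocoercivity method of Dolbeault, Mouhot and Schmeiser
\cite{DMS}, which had been adapted to PDMPs in \cite{ADNR}. The method calls
for a core of the generator, which they obtain by differentiating the semigroup
of a process with smoothed rates (see \cite{DGM,Hol} for cores in finite
dimensions). It also calls for a Poincar\'e inequality, and for second order
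and weighted estimates on an infinite dimensional elliptic equation. For
related samplers in finite dimensions there are now streamlined arguments,
based on space-time or flow Poincar\'e inequalities \cite{LW,EGHLM} or on a
shifted corrector \cite{FLL,LL}. These too rely on a spectral gap and second
order estimates for an auxiliary diffusion.

In this work we prove the theorem without any of these tools. The idea is as
follows. Let $\cP_t$ be the transition semigroup, let $f$ have mean zero, and
suppose that $u_t=\cP_tf$ loses little of its $L^2_\mu$ norm. Then jumps hardly
change the value of $u_t$. Since refreshments are among the jumps, $u_t(x,v)$
is close to a function $g_t(x)$ of the position. Since only jumps change
$u_{t-s}$ along the flow, $u_t(x,v)$ is also close to $u_{t-\pi/2}(v,-x)$. Hence
\[
 g_t(x)\approx g_{t-\pi/2}(v).
\]
But $x$ and $v$ are independent under $\mu$ and $g_t$ has mean zero, so $g_t$
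must be small. The one obstacle is that the jump rate is unbounded. We deal with
it by cutting the turn short on large orbits, at a point where the velocity is
already so far in the Gaussian tail that its contribution is negligible.

Several ingredients have precedents. The closest in method is the work of
Dietert, H\'erau, Hutridurga and Mouhot \cite{DHHM1,DHHM2} on kinetic equations
in finite dimensions. They also bound the time-integrated dissipation from below
by following the transport flow, and they conclude with an inequality for the
divergence operator, which is not needed here. Joining two independent Gaussian
vectors by a quarter circle is the device of Maurey and Pisier \cite{Pisier},
and bounding a variance along chosen paths is the canonical path method, see
\cite{DS}.

\subsection{Structure of this work}

Section~\ref{sec:construction} defines the process and records its backward
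equation. In Section~\ref{sec:invariant} one computation gives both the
invariance of $\mu$ and the dissipation of the $L^2_\mu$ norm. The convergence
theorem is stated and proved in Section~\ref{sec:expconv}. Four elementary
lemmas used along the way are verified in Section~\ref{sec:proofs}. No result
of \cite{DB} is used.

\subsection{Notation}

Let $(\cH,\langle\cdot,\cdot\rangle,\|\cdot\|)$ be a real separable Hilbert
space. Points of $\cZ=\cH\times\cH$ are written $z=(x,v)$, with
$\|z\|^2=\|x\|^2+\|v\|^2$, and $B_b(\cZ)$ is the set of bounded Borel functions
on $\cZ$. Given a positive definite, self-adjoint, trace class operator
$\Sigma$ and a continuous $\Phi:\cH\to\R$ which is bounded from below, set
\[
 \nu_0=\mathcal N(0,\Sigma),\qquad \mu_0=\nu_0\times\nu_0,\qquad
 \rho(x,v)=\frac{e^{-\Phi(x)}}{\nu_0(e^{-\Phi})},\qquad \mu=\rho\,\mu_0 .
\]
Thus $\rho$ is bounded, and under $\mu$ the variables $x$ and $v$ are
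independent with $v\sim\nu_0$. We write $\mu(h)=\int h\,d\mu$ and $\|h\|_\mu$
for the norm of $L^2_\mu$. The velocity average
$\Pi h(x)=\int h(x,w)\,\nu_0(dw)$ is an orthogonal projection in $L^2_\mu$. The
letter $\pi$ always denotes the number, and $y^+=\max(y,0)$.

\section{Construction of the Boomerang Sampler}\label{sec:construction}

The sampler is specified by $\Sigma$, $\Phi$, a refreshment rate $\lref>0$ and
reflection operators $(R_n)_{n\ge1}$. The following assumption is in force
throughout.

\begin{assumption}\label{ass:main}\leavevmode
\begin{enumerate}[(i)]
\item The potential $\Phi$ is continuously Fr\'echet differentiable and bounded
from below. There is a constant $K\ge0$ such that, for all $x\in\cH$ and
$\theta\in[0,1]$,
\begin{equation}\label{eq:Phi}
 \|\nabla\Phi(x)\|\le K(1+\|x\|),\qquad \Phi(\theta x)\le\Phi(x)+K .
\end{equation}
\item Each $R_n$ is a linear isometry of $\cH$ which preserves $\nu_0$ and
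satisfies $R_n^2=1$. For every $v\in\cH$ we have $\sum_{n}(1-R_n)v=2v$.
\end{enumerate}
\end{assumption}

\begin{remark}[On Assumption \ref{ass:main}]\label{rem:compare}
The hypotheses of \cite[Theorem 6.2]{DB} imply Assumption~\ref{ass:main}.
Part (ii) is contained in \cite[Hypothesis 6.1]{DB}, and covers both the pure
reflection and the factorised sampler. By \cite[Assumption 4.1]{DB}, $\Phi$ is
non-negative, $\nabla\Phi$ is continuous with at most linear growth, and
$\Phi=\Phi_1+\Phi_2$ with $\Phi_1$ convex and bounded from below and $\Phi_2$
bounded. Convexity gives
$\Phi_1(\theta x)\le\Phi_1(x)+(1-\theta)(\Phi_1(0)-\Phi_1(x))$, so
\[
 \Phi(\theta x)\le\Phi(x)+\Phi_1(0)-\inf\Phi_1+2\sup|\Phi_2| ,
\]
and (i) follows. The theorem in \cite{DB} further requires a bounded Hessian and
the drift condition
\[
 \Tr(\Sigma\nabla^2\Phi)-\langle x,\nabla\Phi\rangle
 -\|\Sigma^{1/2}\nabla\Phi\|^2\le c_2-c_1\|\Sigma^{1/2}\nabla\Phi\|^2 .
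\]
We need neither.
\end{remark}

The deterministic motion is the rotation
\[
 \varphi_s(x,v)=(x_s,v_s)=(x\cos s+v\sin s,\ v\cos s-x\sin s),\qquad s\in\R .
\]
It preserves $\|z\|$. It also preserves $\mu_0$, since the image measure is a
centred Gaussian with the same covariance. Jumps occur according to the rate
kernel
\[
 q(z,\cdot)=\lref\,\delta_x\times\nu_0+\sum_{n}\lambda_n(z)\,\delta_{(x,R_nv)},
 \qquad \lambda_n(x,v)=\tfrac12\langle\nabla\Phi(x),v-R_nv\rangle^+ .
\]
Let $\lambda(z)=q(z,\cZ)$ be the total rate, and for $h\in B_b(\cZ)$ put
\[
 Jh(z)=\int\big(h(z')-h(z)\big)\,q(z,dz'),\qquad
 \Gamma h(z)=\int\big(h(z')-h(z)\big)^2\,q(z,dz') .
\]
Expanding the square and applying the Cauchy--Schwarz inequality give,
respectively,
\begin{equation}\label{eq:Gamma}
 \Gamma h=J(h^2)-2hJh,\qquad (Jh)^2\le\lambda\,\Gamma h .
\end{equation}

\begin{lemma}\label{lem:jumps}
For all $(x,v)\in\cZ$ and $h\in B_b(\cZ)$,
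\begin{align}
 \lambda(x,v)&\le\lref+K(1+\|x\|)\|v\|,\label{eq:rate}\\
 \mu(Jh)&=-\mu\big(\langle\nabla\Phi,v\rangle\,h\big),\label{eq:balance}\\
 \mu(\Gamma h)&\ge2\lref\|h-\Pi h\|_\mu^2 .\label{eq:refresh}
\end{align}
\end{lemma}

\begin{proof} See Section~\ref{sec:proofs-construction}. \end{proof}

The Boomerang Sampler $(Z_t)_{t\ge0}$ is obtained from the usual construction
of a PDMP \cite{Davis}. Started at $z$, it follows $\varphi_t(z)$ until a time
with survivor function $\exp(-\int_0^t\lambda(\varphi_sz)\,ds)$, jumps according
to $q/\lambda$, and starts afresh. There is no explosion. Indeed, refreshments
arrive at the constant rate $\lref$, and between two of them $\|Z_t\|$ is
constant, so that the jump rate is bounded by \eqref{eq:rate}. We write
$\cP_tf(z)=\E_z[f(Z_t)]$ for the transition semigroup. Its formal generator is
\[
 \cL f=\langle v,\nabla_xf\rangle-\langle x,\nabla_vf\rangle+Jf ,
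\]
as in \cite{DB}. In place of $\cL$ we work with the backward equation along the
flow, which requires no smoothness of $f$.

\begin{lemma}\label{lem:backward}
Let $f\in B_b(\cZ)$ and $u_t=\cP_tf$. For every $z\in\cZ$ the function
$t\mapsto u_t(\varphi_{-t}z)$ is locally Lipschitz on $[0,\infty)$, with
derivative $(Ju_t)(\varphi_{-t}z)$ for almost every $t$. Consequently,
\begin{equation}\label{eq:backward}
 u_t(z)-u_{t-s}(\varphi_sz)=\int_0^s(Ju_{t-r})(\varphi_rz)\,dr,
 \qquad 0\le s\le t .
\end{equation}
\end{lemma}

\begin{proof} See Section~\ref{sec:proofs-construction}. \end{proof}

\section{Invariant measure and dissipation}\label{sec:invariant}

\begin{prop}\label{prop:energy}
For $f\in B_b(\cZ)$ and $T\ge0$ we have $\mu(\cP_Tf)=\mu(f)$ and
\begin{equation}\label{eq:energy}
 \|f\|_\mu^2-\|\cP_Tf\|_\mu^2=\int_0^T\mu(\Gamma\cP_tf)\,dt .
\end{equation}
In particular $\mu$ is invariant, and $\cP_t$ extends to a contraction of
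$L^2_\mu$.
\end{prop}

\begin{proof}
Let $u_t=\cP_tf$ and $k\in\{1,2\}$. By Lemma~\ref{lem:backward} and the product
rule, for every $z$ and almost every $t$,
\[
 \frac{d}{dt}\Big[(u_t^k\rho)(\varphi_{-t}z)\Big]
 =\Big[\big(ku_t^{k-1}Ju_t+\langle\nabla\Phi,v\rangle u_t^k\big)\rho\Big]
 (\varphi_{-t}z).
\]
By \eqref{eq:Phi} and \eqref{eq:rate}, the right hand side is bounded in
absolute value by a constant multiple of the $\mu_0$-integrable function
$1+\|z\|^2$. We may therefore integrate with respect to $dt\,\mu_0(dz)$ in
either order. Using that $\varphi_{-t}$ preserves $\mu_0$, and then
\eqref{eq:balance}, we obtain
\[
 \mu(u_T^k)-\mu(f^k)=\int_0^T\mu\big(ku_t^{k-1}Ju_t-J(u_t^k)\big)\,dt .
\]
The integrand vanishes for $k=1$. For $k=2$ it equals $-\mu(\Gamma u_t)$ by
\eqref{eq:Gamma}.
\end{proof}

\section{Exponential convergence to equilibrium}\label{sec:expconv}

By Remark~\ref{rem:compare}, the following result contains
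\cite[Theorem 6.2]{DB}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:main} there is a constant $\kappa>0$, depending only
on $K$, $\Tr\Sigma$ and $\lref$, such that
\[
 \|\cP_tf-\mu(f)\|_\mu\le2e^{-\kappa t}\,\|f-\mu(f)\|_\mu
 \qquad\text{for all } f\in L^2_\mu,\ t\ge0 .
\]
\end{theorem}

\begin{example}
Let $e\in\cH$ be a unit vector and
$\Phi(x)=\int_0^{\langle x,e\rangle}y(1+\sin y)\,dy$. This potential is
non-decreasing along rays from the origin, and satisfies
Assumption~\ref{ass:main}(i) with $K=2$. Its Hessian is unbounded both above and
below, so it is covered by Theorem~\ref{thm:main} but not by \cite{DB}.
\end{example}

\subsection{The shortened quarter turn}

Our turns start from the set of moderate velocities
\[
 G=\{(x,v):\|v\|\le a\},\qquad a=\sqrt{2\Tr\Sigma},
\]
which has $\mu(G)\ge\frac12$ by Markov's inequality. Given a radius $b>2a$, the
angle of the turn is
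\[
 \tau(z)=\begin{cases}\pi/2,&\|z\|\le b,\\ \arcsin(b/\|z\|),&\|z\|>b.\end{cases}
\]
The next lemma says that along such a turn the integrated jump rate is bounded,
the density drops by at most a fixed factor, and a turn which is cut short ends
at an unlikely velocity. Set
\[
 M=2\lref+2K(1+b)(a+b),\qquad A=e^{K+Ka(1+b)},\qquad p=\nu_0(\|v\|\ge b-2a).
\]

\begin{lemma}\label{lem:turn}
For every $z\in G$:
\begin{enumerate}[(i)]
\item $\int_0^{\tau(z)}\lambda(\varphi_sz)\,ds\le M$;
\item $\rho(z)\le A\rho(\varphi_sz)$ for $0\le s\le\tau(z)$ and for $s=\pi/2$;
\item if $\|z\|>b$, then $\|v_s\|\ge b-2a$ for $\tau(z)\le s\le\pi/2$.
\end{enumerate}
Moreover, $b$ can be chosen, depending only on $K$ and $a$, so that
$Ap\le1/128$.
\end{lemma}

\begin{proof} See Section~\ref{sec:proofs-expconv}. \end{proof}

Fix such a $b$. Let $\|\cdot\|_\Omega$ and $\|\cdot\|_{\Omega_0}$ be the $L^2$
norms with respect to $dt\,\mu(dz)$ on
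\[
 \Omega=[0,\pi]\times\cZ\qquad\text{and}\qquad\Omega_0=[\pi/2,\pi]\times G .
\]
For a function $F$ on $\Omega$ and an angle $\sigma:\cZ\to[0,\pi/2]$, define
\[
 S_\sigma F(t,z)=F\big(t-\sigma(z),\varphi_{\sigma(z)}z\big),
 \qquad (t,z)\in\Omega_0 .
\]

\begin{lemma}\label{lem:shift}
Let $\sigma$ be $\pi/2$, $\tau$, or $\min(s,\tau)$ for a constant $s\ge0$. Then
$\|S_\sigma F\|_{\Omega_0}^2\le A\|F\|_\Omega^2$ for every Borel function $F$ on
$\Omega$.
\end{lemma}

\begin{proof} See Section~\ref{sec:proofs-expconv}. \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in B_b(\cZ)$ satisfy $\mu(f)=0$ and $\|f\|_\mu=1$. We seek a lower bound
on
\[
 D=1-\|\cP_\pi f\|_\mu^2 .
\]
Regard $u_t=\cP_tf$ and $g_t=\Pi u_t$ as functions $u,g$ on $\Omega$.
Proposition~\ref{prop:energy} and \eqref{eq:refresh} give, for $t\in[0,\pi]$,
\begin{equation}\label{eq:known}
 \mu(g_t)=0,\qquad 1-D\le\|u_t\|_\mu^2\le1,\qquad
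 \|\sqrt{\Gamma u}\|_\Omega^2=D,\qquad \|u-g\|_\Omega^2\le\frac{D}{2\lref}.
\end{equation}
We estimate the two sides of the identity
\begin{equation}\label{eq:split}
 g-S_{\pi/2}g=(g-u)+(u-S_\tau u)+S_\tau(u-g)+(S_\tau g-S_{\pi/2}g)
 \qquad\text{on }\Omega_0 .
\end{equation}
To collect constants, put $B=\lref^{-1}+2M$. Note that $A\ge1$ and
$B\ge\lref^{-1}+4\lref\ge4$.

\smallskip
\textbf{Step 1: the left hand side.} Since $\varphi_{\pi/2}(x,v)=(v,-x)$, the
left hand side is $g_t(x)-g_{t-\pi/2}(v)$. The restriction of $\mu$ to $G$ is a
product measure and $\mu(g_t)=0$, so these two terms are orthogonal. With
$\mu(G)\ge\frac12$, $\|g_t\|_\mu^2=\|u_t\|_\mu^2-\|u_t-g_t\|_\mu^2$ and
\eqref{eq:known}, this gives
\begin{equation}\label{eq:lower}
 \|g-S_{\pi/2}g\|_{\Omega_0}^2\ge\frac12\int_{\pi/2}^{\pi}\|g_t\|_\mu^2\,dt
 \ge\frac\pi4(1-D)-\frac{D}{4\lref}\ge\frac\pi4-ABD .
\end{equation}

\smallskip
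\textbf{Step 2: the right hand side.} By \eqref{eq:known} and
Lemma~\ref{lem:shift}, the first and third terms satisfy
\[
 \|g-u\|_{\Omega_0}^2+\|S_\tau(u-g)\|_{\Omega_0}^2
 \le\frac{(1+A)D}{2\lref}\le\frac{AD}{\lref}.
\]
For the second term we use \eqref{eq:backward}, the bound
$|Ju|\le\sqrt\lambda\sqrt{\Gamma u}$, the Cauchy--Schwarz inequality and
Lemma~\ref{lem:turn}(i). For $(t,z)\in\Omega_0$ they give
\[
 (u-S_\tau u)^2(t,z)\le M\int_0^{\tau(z)}(\Gamma u_{t-s})(\varphi_sz)\,ds
 \le M\int_0^{\pi/2}\big(S_{\min(s,\tau)}\sqrt{\Gamma u}\big)^2(t,z)\,ds .
\]
Hence $\|u-S_\tau u\|_{\Omega_0}^2\le\frac\pi2AMD\le2AMD$ by
Lemma~\ref{lem:shift}.

For the fourth term let $\tilde g=g\,\mathbf 1_{\{\|v\|\ge b-2a\}}$. Then
$S_\tau g-S_{\pi/2}g=S_\tau\tilde g-S_{\pi/2}\tilde g$ on $\Omega_0$. Indeed,
both sides vanish if $\|z\|\le b$, and otherwise both indicators equal $1$ by
Lemma~\ref{lem:turn}(iii). As $g_t$ does not depend on $v$, we have
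$\|\tilde g\|_\Omega^2=p\|g\|_\Omega^2\le\pi p$. So Lemma~\ref{lem:shift} yields
\[
 \|S_\tau g-S_{\pi/2}g\|_{\Omega_0}^2\le4\pi Ap\le\frac{\pi}{32}.
\]
Inserting these estimates into \eqref{eq:split}, we find
\begin{equation}\label{eq:upper}
 \|g-S_{\pi/2}g\|_{\Omega_0}^2
 \le4\Big(\frac{AD}{\lref}+2AMD+\frac\pi{32}\Big)=4ABD+\frac\pi8 .
\end{equation}

\smallskip
\textbf{Step 3: conclusion.} Together, \eqref{eq:lower} and \eqref{eq:upper}
show that $5ABD\ge\pi/8$. That is,
\begin{equation}\label{eq:kappa}
 D\ge2\pi\kappa,\qquad\text{where }\ \kappa=\frac1{80AB}\le\frac1{320}.
\end{equation}
Thus $\|\cP_\pi f\|_\mu\le e^{-\pi\kappa}\|f\|_\mu$. By scaling and density this
holds for all $f\in L^2_\mu$ with mean zero. Since $\cP_t$ is a contraction which
preserves the mean, iteration gives
\[
 \|\cP_tf\|_\mu\le e^{-\pi\kappa\lfloor t/\pi\rfloor}\|f\|_\mu
 \le2e^{-\kappa t}\|f\|_\mu
\]
for all such $f$. For general $f$, apply this to $f-\mu(f)$.
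\end{proof}

\begin{remark}[On the rate]
By \eqref{eq:kappa}, $\kappa\ge c\min(\lref,\lref^{-1})$ with $c>0$ depending
only on $K$ and $\Tr\Sigma$. Because of the factor $A$, this $c$ decays at least
exponentially in $K$. The argument also relies on the flow being a rotation. It
is therefore no substitute for the methods of \cite{LW,EGHLM,FLL} when sharp
rates or other dynamics are of interest.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section \ref{sec:construction}}
\label{sec:proofs-construction}

\begin{proof}[Proof of Lemma \ref{lem:jumps}]
From $R_n^*R_n=1=R_n^2$ we get $R_n^*=R_n$, so $Q_n=\frac12(1-R_n)$ is an
orthogonal projection. Since $\sum_nQ_nw=w$, we have
$\sum_n\|Q_nw\|^2=\sum_n\langle Q_nw,w\rangle=\|w\|^2$ for all $w\in\cH$.
Therefore
\begin{equation}\label{eq:summable}
 \sum_n|\langle\nabla\Phi(x),Q_nv\rangle|
 \le\sum_n\|Q_n\nabla\Phi(x)\|\,\|Q_nv\|\le\|\nabla\Phi(x)\|\,\|v\| .
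\end{equation}
As $\lambda_n=\langle\nabla\Phi,Q_nv\rangle^+$, this proves \eqref{eq:rate}.

Refreshments contribute $\lref\,\mu(\Pi h-h)=0$ to $\mu(Jh)$. The substitution
$v\mapsto R_nv$ preserves $\mu$, and $Q_nR_n=-Q_n$, so the $n$-th reflection
contributes
\[
 \int\big(\lambda_n(x,R_nv)-\lambda_n(x,v)\big)h(x,v)\,d\mu
 =-\mu\big(\langle\nabla\Phi,Q_nv\rangle\,h\big).
\]
Summing over $n$, which \eqref{eq:summable} permits, gives \eqref{eq:balance}.

Finally, keeping only the refreshments in $\Gamma h$, we have
\[
 \mu(\Gamma h)\ge\lref\iint\big(h(x,w)-h(x,v)\big)^2\,\nu_0(dw)\,\mu(dx,dv)
 =2\lref\|h-\Pi h\|_\mu^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:backward}]
Fix $z$, let $\ell(t)=\int_0^t\lambda(\varphi_{-r}z)\,dr$, and write
$qh=\int h(z')\,q(\cdot,dz')=Jh+\lambda h$. Start the process at
$\varphi_{-t}z$. With probability $e^{-\ell(t)}$ it makes no jump up to time $t$
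and arrives at $z$. Otherwise its first jump is made at a time $t-s$, from the
point $\varphi_{-s}z$, where $s\in[0,t]$ has density
$\lambda(\varphi_{-s}z)e^{\ell(s)-\ell(t)}$. Hence
\[
 u_t(\varphi_{-t}z)
 =e^{-\ell(t)}\Big(f(z)+\int_0^te^{\ell(s)}(qu_s)(\varphi_{-s}z)\,ds\Big).
\]
Since $\lambda$ is bounded on the orbit of $z$ and $|u_s|\le\sup|f|$, the right
hand side is locally Lipschitz in $t$. Its derivative is
$(qu_t-\lambda u_t)(\varphi_{-t}z)=(Ju_t)(\varphi_{-t}z)$ almost everywhere. To
obtain \eqref{eq:backward}, integrate over $[t-s,t]$ and replace $z$ by
$\varphi_tz$.
\end{proof}

\subsection{Proofs of Section \ref{sec:expconv}}\label{sec:proofs-expconv}

\begin{proof}[Proof of Lemma \ref{lem:turn}]
Write $\tau=\tau(z)$. By definition $\|z\|\sin\tau\le b$, and so
$(1+\|z\|)\sin\tau\le1+b$.

(i) For $0\le s\le\tau$ we have $\|x_s\|\le\|z\|$ and
$\|v_s\|\le a+\|z\|\sin\tau\le a+b$. By \eqref{eq:rate} and $\tau\le2\sin\tau$,
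the integral is at most $2\big(\lref+K(1+\|z\|)(a+b)\big)\sin\tau\le M$.

(ii) For $0\le s\le\tau$, the segment from $x\cos s$ to $x_s$ has length at most
$a\sin\tau$ and lies in the closed ball of radius $\|z\|$ about the origin. So
by \eqref{eq:Phi},
\[
 \Phi(x_s)\le\Phi(x\cos s)+K(1+\|z\|)\,a\sin\tau\le\Phi(x)+K+Ka(1+b).
\]
For $s=\pi/2$ we have $x_s=v$, and similarly
$\Phi(v)\le\Phi(0)+Ka(1+a)\le\Phi(x)+K+Ka(1+b)$.

(iii) Here $\|z\|\sin s\ge b$ and $\|x\|\ge\|z\|-a$, so
$\|v_s\|\ge\|x\|\sin s-a\ge b-2a$.

For the last claim, diagonalise $\Sigma$. Under $\nu_0$ the variable
$\|v\|^2/\Tr\Sigma$ is then a convex combination of squares of standard normal
variables $\xi_j$. By Jensen's inequality,
$\int e^{\|v\|^2/(2a^2)}\,\nu_0(dv)\le\E[e^{\xi_1^2/4}]=\sqrt2$. Markov's
inequality now gives
\[
 Ap\le\sqrt2\,\exp\Big(K+Ka(1+b)-\frac{(b-2a)^2}{2a^2}\Big),
\]
which tends to zero as $b\to\infty$.
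\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
We first show that $z\mapsto\varphi_{\sigma(z)}z$ preserves $\mu_0$. Since
$\sigma$ is a function of $\|z\|$, the substitution $z\mapsto\varphi_rz$ changes
neither $\sigma$ nor $\mu_0$. Averaging over a full period in $r$ gives, for
Borel $h\ge0$,
\begin{align*}
 \int h(\varphi_{\sigma(z)}z)\,\mu_0(dz)
 &=\int\frac1{2\pi}\int_0^{2\pi}h(\varphi_{\sigma(z)+r}z)\,dr\,\mu_0(dz)\\
 &=\int\frac1{2\pi}\int_0^{2\pi}h(\varphi_rz)\,dr\,\mu_0(dz)=\mu_0(h).
\end{align*}
Now let $H(z)=\int_0^\pi F(t,z)^2\,dt$. Integrating first in $t$ and then using
Lemma~\ref{lem:turn}(ii), we conclude that
\begin{align*}
 \|S_\sigma F\|_{\Omega_0}^2
 &\le\int_GH(\varphi_{\sigma(z)}z)\,\rho(z)\,\mu_0(dz)\\
 &\le A\int(H\rho)(\varphi_{\sigma(z)}z)\,\mu_0(dz)
 =A\,\mu(H)=A\|F\|_\Omega^2 .\qedhere
\end{align*}
\end{proof}

\end{document}
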